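\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath}
\usepackage{latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\n}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cU}{{\mathcal U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}
\newtheorem{opq}{Open Question}

\title{Dominant products and marginal instability:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Protasov and Jungers that characterizes marginal instability of a discrete time switching system whose two diagonal blocks have dominant products. The idea is to cut a product whenever it stops following a dominant word. If the dominant products have bounded powers, the pieces form a bounded family with joint spectral radius less than one. No extremal norms and no results on resonance are needed. The same argument decides marginal stability for any number of blocks, with no assumption on the leading eigenvalues. Separately, we give a short proof of the second theorem of those authors, on a pair of matrices with growth of order~$N^{1/3}$.

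\smallskip

\begin{flushright}
\noindent \textbf{AMS 2010} {\em subject classification: 39A30, 15A60, 93C30}
\end{flushright}
\end{abstract}

\section{Introduction}

A finite family $\cA=\{A_1,\ldots,A_m\}$ of real $d\times d$ matrices defines the {\em linear switching system}
$$
x(k+1)\ =\ A(k)\,x(k),\qquad A(k)\in\cA,\quad k\ge 0 .
$$
Its solutions are called {\em trajectories}. Let $M_k$ be the supremum of the Euclidean operator norms of products of $k$ matrices from~$\cA$, with $M_0=1$. The {\em joint spectral radius} is $\rho(\cA)=\lim_{k\to\infty}M_k^{1/k}$. This definition applies to any bounded family, and for a single matrix it gives the usual spectral radius.

\begin{defi}\label{d-marg}
A family with $\rho(\cA)=1$ is called normalized. It is marginally unstable if it has an unbounded trajectory, and marginally stable if it has none.
\end{defi}

In a suitable basis, all $A\in\cA$ take the form
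\begin{equation}\label{blocks}
A\ =\ \begin{pmatrix} A^{(1)} & \cdots & * \\ & \ddots & \vdots\\ 0 & & A^{(r)}\end{pmatrix},
\end{equation}
where each family $\cA^{(i)}=\{A_1^{(i)},\ldots,A_m^{(i)}\}$ is {\em irreducible}, i.e., has no nontrivial common invariant subspace. For a normalized family, the products within each diagonal block are bounded~\cite{B,BW,E}, so growth can only come from the interaction of blocks. Chitour, Mason, and Sigalotti~\cite{CMS} found a necessary condition for such growth, called resonance. Protasov and Jungers~\cite{PJ} showed that it is not sufficient, even generically. Their main theorem, Theorem~\ref{th-main} below, gives an exact criterion when there are two blocks and each has a dominant product in the sense of Guglielmi and Protasov~\cite{GP}.

The proof in~\cite{PJ} is the only one we know of. It uses the resonance condition, the extremal polytope norms of~\cite{GP}, and a lemma from~\cite{GP} by which certain products are uniform contractions. A combinatorial lemma then splits every infinite word into powers of the dominant word and contracting words whose lengths are controlled from both sides. Our proof needs none of these four ingredients. It relies only on compactness and the Jordan form.

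\medskip

{\bf Outline.} Section~\ref{s-main} contains the complete proof of the main theorem. Section~\ref{s-sub}, which is independent of it, treats the other theorem of~\cite{PJ}, on sublinear growth. Section~\ref{s-open} states a question that our argument leaves open.

\section{Marginal instability of families with dominant products}\label{s-main}

For a word $w=a_{i_1}\cdots a_{i_k}$ in the alphabet $\{a_1,\ldots,a_m\}$, we write $|w|=k$ and $w(\cA)=A_{i_1}\cdots A_{i_k}$. Subwords consist of consecutive letters. A nonempty word is {\em simple} if no shorter word has it as a power. An eigenvalue of largest modulus is called {\em leading}. As in~\cite{PJ}, uniqueness and equality of leading eigenvalues are understood up to complex conjugation.

\begin{defi}\label{d-dom}{\em \cite{GP}}
Let $\cB$ be a finite family with $\rho(\cB)>0$, and let $\tilde\cB=\cB/\rho(\cB)$. A simple word~$\pi$ is dominant for~$\cB$ if, for some $q<1$, we have $\rho(w(\tilde\cB))<q$ whenever $w$ is not a power of a cyclic permutation of~$\pi$.
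\end{defi}

\begin{theorem}\label{th-main}{\em \cite[Theorem 1]{PJ}}
Let a normalized family $\cA$ have the form~(\ref{blocks}) with $r=2$. Assume that, for $i=1,2$, the block $\cA^{(i)}$ has a dominant word~$\pi_i$, and that the leading eigenvalue of $\pi_i(\cA^{(i)})$ is unique and simple. Then $\cA$ is marginally unstable precisely when both conditions below hold:

1) $\pi_1$ and $\pi_2$ are cyclic permutations of one word~$\pi$;

2) $\pi(\cA^{(1)})$ and $\pi(\cA^{(2)})$ have the same leading eigenvalue~$\lambda$, and $\pi(\cA)$ has a nontrivial Jordan block for~$\lambda$.

\noindent In this case $M_k\asymp k$, i.e., $M_k/k$ lies between two positive constants for all $k\ge1$.
\end{theorem}

We first make two observations and prove two lemmas. In all of them, $\cA$ is a normalized family of the form~(\ref{blocks}) and $r$ is arbitrary. Note that $\rho(\cA^{(i)})\le1$ for each~$i$, and that every product has spectral radius at most one.

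Undoing the normalization of a block therefore cannot increase spectral radii. So, if the blocks have dominant words $\pi_1,\ldots,\pi_r$, there is $q<1$ such that for each~$i$
\begin{equation}\label{gap}
\rho\bigl(w(\cA^{(i)})\bigr)\le q\quad\mbox{unless $w$ is a power of a cyclic permutation of $\pi_i$.}
\end{equation}

Next, let $D(P)$ be the block diagonal part of a product~$P$ of matrices from~$\cA$. Then $D(PQ)=D(P)D(Q)$, and there is a constant $K\ge 1$ such that
\begin{equation}\label{diag}
\|D(P)\|\ \le\ K\qquad\mbox{for every product } P.
\end{equation}
We recall the classical proof~\cite{B,BW,E}. Fix a block. The vectors whose images under all products of this block form a bounded set make up an invariant subspace~$V$. If $V=\{0\}$, then every unit vector~$x$ has a product~$P$ with $\|Px\|>2$. By compactness of the sphere, these products can be taken of length at most some~$l$. Iterating, we get $\rho(\cA^{(i)})\ge2^{1/l}>1$, which is false. Hence $V$ is the whole space. In particular it contains a basis, and (\ref{diag}) follows.

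The first lemma is a special case of a theorem of Shih, Wu, and Pang~\cite{SWP}. We prove it directly, by a recurrence argument of the kind used by Elsner~\cite{E}.

\begin{lemma}\label{l-stable}
Let $\cU$ be a bounded, possibly infinite, set of products of matrices from~$\cA$, and let $q<1$. If every nonempty product of matrices from~$\cU$ has spectral radius at most~$q$, then $\rho(\cU)<1$. In particular, the products of matrices from~$\cU$ are uniformly bounded.
\end{lemma}

{\tt Proof.} The matrices $X$ with $\|X\|\le K$ and $\rho(X)\le q$ form a compact set on which $I-X$ is invertible. Hence $\|(I-X)^{-1}\|\le L$ on this set, for some~$L$. Choose $N$ so large that among any $N$ matrices of norm at most~$K$, two are within distance $1/(3KL)$.

Take $U_1,\ldots,U_N\in\cU$ and put $T_j=D(U_j\cdots U_1)$. There are $i<j$ with $\|T_i-T_j\|\le1/(3KL)$. We have $T_i-T_j=(I-X)T_i$, where $X=D(U_j\cdots U_{i+1})$ belongs to the compact set above. Therefore
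$$
\|T_N\|\ \le\ K\,\|T_i\|\ \le\ KL\,\|T_i-T_j\|\ \le\ 1/3 .
$$
Thus the products $P=U_N\cdots U_1$ form a bounded set and satisfy $\|D(P)\|\le1/3$. Let $S={\rm diag}\,(\varepsilon I,\varepsilon^2I,\ldots,\varepsilon^rI)$, with the block sizes of~(\ref{blocks}). Passing from $P$ to $S^{-1}PS$ multiplies the block in position $(a,b)$ by $\varepsilon^{b-a}$. So, for small $\varepsilon>0$, all these products satisfy $\|S^{-1}PS\|\le1/2$. This gives $\rho(\cU)\le2^{-1/N}$.
{\hfill $\Box$}
\medskip

The second lemma is the key step.

\begin{lemma}\label{l-cut}
Let the blocks of~$\cA$ have dominant words $\pi_1,\ldots,\pi_r$. If each matrix $\pi_i(\cA)$ has bounded powers, then all products of matrices from~$\cA$ are uniformly bounded.
\end{lemma}

{\tt Proof.} Call a word {\em regular} if it is a subword, possibly empty, of a power of some~$\pi_i$. Such a word has the form $a\,\pi_i^{\,j}\,b$ with $j\ge0$ and $|a|,|b|<|\pi_i|$. Hence the products given by regular words are uniformly bounded. All powers of cyclic permutations of the~$\pi_i$ are regular, so (\ref{gap}) yields $\rho(w(\cA))\le q$ for every irregular word~$w$.

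Call an irregular word a {\em piece} if deleting its last letter makes it regular. The set $\cU=\{u(\cA)\ |\ u \mbox{ is a piece}\}$ is then bounded. A concatenation of pieces is irregular, since it contains an irregular subword. By Lemma~\ref{l-stable}, the products of matrices from~$\cU$ are uniformly bounded.

Now take any word~$w$, and cut off the shortest irregular prefix for as long as there is one. This gives $w=u_1\cdots u_s\,v$ with $s\ge0$ pieces $u_j$ and a regular word~$v$. Both $(u_1\cdots u_s)(\cA)$ and $v(\cA)$ are bounded independently of~$w$, and hence so is~$w(\cA)$.
{\hfill $\Box$}
\medskip

{\tt Proof of Theorem~\ref{th-main}.} {\bf Necessity.} Let $\cA$ be marginally unstable. By Lemma~\ref{l-cut}, for some $\pi\in\{\pi_1,\pi_2\}$ the matrix $\Pi=\pi(\cA)$ has unbounded powers. Since $\rho(\Pi)\le1$, it has a nontrivial Jordan block with an eigenvalue~$\lambda$ of modulus one.

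Suppose $\lambda$ is an eigenvalue of the block $\pi(\cA^{(i)})$. By~(\ref{gap}), the simple word~$\pi$ is then a cyclic permutation of~$\pi_i$. Cyclic permutations of a product preserve its characteristic polynomial, so $\lambda$ is the leading eigenvalue of this block and is simple there. But $\lambda$ is a multiple eigenvalue of~$\Pi$. It must therefore occur in both blocks, which gives 1) and~2).

\smallskip

{\bf Sufficiency.} Assume 1) and 2), and put $\Pi=\pi(\cA)$. By~(\ref{gap}), every nonempty product has spectral radius at most $\max\{q,|\lambda|\}$. If $|\lambda|<1$, then Lemma~\ref{l-stable} with $\cU=\cA$ contradicts $\rho(\cA)=1$. So $|\lambda|=1$. The Jordan block provides complex vectors $z$ and $y\ne0$ with
$$
\Pi^jz\ =\ \lambda^jz+j\lambda^{j-1}y,\qquad j\ge1 .
$$
Under periodic switching, the real or the imaginary part of~$z$ thus has an unbounded trajectory. Moreover, $\|\Pi^j\|\ge cj$ for all $j$, with some $c>0$.

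\smallskip

{\bf Rate of growth.} Let $n=|\pi|$ and $j=\lceil k/n\rceil$. Splitting $\Pi^j$ after $k$ factors, we obtain
$$
ck/n\ \le\ \|\Pi^j\|\ \le\ M_k\,\max_{0\le l<n}M_l .
$$
Conversely, the upper right block of a product of length~$k$ is a sum of $k$ terms $P^{(1)}Q\,P^{(2)}$. Here $P^{(i)}$ is a product, possibly empty, of matrices from~$\cA^{(i)}$, and $Q$ is the upper right block of a matrix from~$\cA$. By~(\ref{diag}), $M_k\le K+K^2M_1k$. Hence $M_k\asymp k$.
{\hfill $\Box$}

\begin{remark}\label{r-many}
{\em Lemma~\ref{l-cut} uses neither $r=2$ nor any property of the leading eigenvalues, and a product with unbounded powers always gives an unbounded trajectory. So a normalized family whose blocks have dominant words $\pi_1,\ldots,\pi_r$ is marginally unstable if and only if some $\pi_i(\cA)$ has a nontrivial Jordan block with an eigenvalue of modulus one.}
\end{remark}

\begin{remark}
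{\em The idea of splitting a word according to the dominant word comes from~\cite{PJ}. The saving here is that a piece need be neither short nor contracting. It is enough that the matrices of the pieces are bounded and that irregularity survives concatenation, so that Definition~\ref{d-dom} applies as it stands. Infinite sets of products containing arbitrary powers of a fixed product were used by M\"oller and Reif~\cite{MR} to determine the joint spectral radius. The cutting rule, ``longest match plus one letter'', is familiar from Lempel--Ziv compression~\cite{ZL}.}
\end{remark}

\section{A pair of matrices with sublinear growth}\label{s-sub}

Without dominant products the growth can be slower than linear. In this section $\pi$ is the usual constant, and $\cA=\{A_0,A_1\}$ is the pair from~\cite{PJ}:
$$
A_0=\begin{pmatrix}1&0&0\\0&1&0\\0&0&0\end{pmatrix},\qquad
A_1=\begin{pmatrix}1&\sin\alpha&\cos\alpha-1\\0&\cos\alpha&-\sin\alpha\\0&\sin\alpha&\cos\alpha\end{pmatrix}.
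$$

\begin{theorem}\label{th-sub}{\em \cite[Theorem 2]{PJ}}
Let $\alpha/\pi$ be a quadratic irrational. Then $M_N\le C_\alpha N^{1/3}$ for all $N\ge1$, and some trajectory satisfies
$\ \limsup\limits_{N\to\infty}\frac{\log\|x(N)\|}{\log N}=\frac13$.
\end{theorem}

Varney and Morris~\cite{VM} extended this example to other exponents. Colbrook and Stepaniants~\cite{CS} present different pairs that realize every nonnegative exponent. For the upper bound we adapt the telescoping argument of~\cite[Lemma~3.3]{CS}, which replaces the trigonometric lemma and the recursion in~\cite{PJ}. The lower bound follows~\cite{PJ}.

\medskip

{\tt Proof.} The matrix $A_1$ rotates $(y,z)$ through the angle~$\alpha$ and preserves $x-z$. Hence its powers are bounded, and
\begin{equation}\label{step}
A_0A_1^n:\quad (x,y,0)\ \mapsto\ (x+y\sin n\alpha,\ y\cos n\alpha,\ 0).
\end{equation}
By Liouville's theorem, the distance from $n\alpha/\pi$ to the integers is at least a positive constant times~$1/n$. So there is $\gamma>0$ with $|\sin n\alpha|\ge\gamma/n$ for all $n\ge1$.

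\smallskip

{\bf Upper bound.} Since $A_0^2=A_0$, a product of length~$N$ is either a power of~$A_1$ or equals
$$
A_1^a\,(A_0A_1^{n_l})\cdots(A_0A_1^{n_1})\,A_0A_1^b,\qquad a,b,l\ge0,\quad n_j\ge1,\quad \sum n_j\le N .
$$
Put $s_j=|\sin n_j\alpha|$, $c_j=|\cos n_j\alpha|$, and $p_j=c_1\cdots c_{j-1}$, with $p_1=1$. By~(\ref{step}), the factors in brackets together map $(x,y,0)$ to $(x+\sigma y,\tau y,0)$, where $|\tau|\le1$ and $|\sigma|\le\sum s_jp_j$. It suffices to estimate this sum. From $s_j^2\le2(1-c_j)$ we get
$$
\sum s_j^2p_j\ \le\ 2\sum(p_j-p_{j+1})\ \le\ 2 .
$$
For $s,T>0$ we have $s\le Ts^2+1/(T^2s)$: the first term suffices if $Ts\ge1$, and the second otherwise. Taking $T=N^{1/3}$ and using $\sum1/s_j\le N/\gamma$, we obtain
$$
|\sigma|\ \le\ 2T+\frac{N}{\gamma T^2}\ =\ \bigl(2+\gamma^{-1}\bigr)N^{1/3}.
$$

{\bf Lower bound.} By Dirichlet's theorem, there are infinitely many~$n$ for which $n\alpha$ is within $2\pi/n$ of a multiple of~$2\pi$, and hence $\cos n\alpha\ge1-2\pi^2/n^2$. For all large~$n$ of this kind, $(\cos n\alpha)^j\ge\kappa$ for $0\le j\le n^2$, where $\kappa>0$ is an absolute constant. The product $P_n=(A_0A_1^n)^{n^2}$ has length $n^3+n^2$. It maps $(x,y,0)$ to $(x+\sigma y,\tau y,0)$, where $\tau\ne0$ and
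$$
|\sigma|\ =\ |\sin n\alpha|\sum_{j=0}^{n^2-1}(\cos n\alpha)^j\ \ge\ \gamma\kappa\,n .
$$
In particular, $M_N\ge\gamma\kappa\,(N/2)^{1/3}$ for infinitely many~$N$.

Start from $(0,1,0)$ and apply such products in succession. Suppose the $i$th stage begins at time~$N_0$ at a point $(x,y,0)$ with $y\ne0$. After $P_n$, at time $N=N_0+n^3+n^2$, the second coordinate is still nonzero and the norm is at least $\gamma\kappa|y|\,n-|x|$. Choose $n$ so large that this exceeds $N^{1/3-1/i}$. The upper limit along the resulting trajectory is at least~$1/3$, and by the upper bound it equals~$1/3$.
{\hfill $\Box$}

\section{An open problem}\label{s-open}

By Remark~\ref{r-many}, the Jordan blocks of the dominant products decide boundedness for any~$r$. In general they do not give the rate of growth. For example, let
$$
A_1={\rm diag}\,(J,J),\qquad J=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad A_2=e_2e_3^T ,
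$$
where $e_1,\ldots,e_4$ is the standard basis of~$\re^4$. All four diagonal blocks have the dominant word~$a_1$, and $\|A_1^j\|\asymp j$. Yet the upper right entry of $A_1^jA_2A_1^j$ is~$j^2$. Our argument does not answer the following question.

\begin{opq}
Let $r\ge3$ and let every block have a dominant word. How can the order of growth of $M_k$ be computed from the matrices and these words?
\end{opq}

\end{document}
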